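# A short proof of the stability of the elliptic Harnack inequality on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the elliptic Harnack inequality on a graph of bounded degree survives a bounded change of the conductances. This contains Bass's stability theorem. The proof uses no reference measure, no Sobolev or cut-off Sobolev inequality, and no Moser or De Giorgi iteration. Its main step is a linear recursion obtained from the pigeonhole principle and the maximum principle. The same argument yields Bass's characterization of the inequality.

## 1. Introduction

Let $X$ be the vertex set of an infinite, connected, locally finite graph with graph distance $d$, and let $B(x,r)=\{y:d(x,y)<r\}$. *Conductances* are numbers $c_{xy}=c_{yx}\ge0$ that vanish unless $x\sim y$. Put
$$Lf(x)=\sum_y c_{xy}\,(f(y)-f(x)).$$
A function is *harmonic* where $Lf=0$ and *superharmonic* where $Lf\le 0$.

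The *elliptic Harnack inequality* (EHI) holds if there is a constant $C_H$ such that, for all $o\in X$ and $r\ge1$, every $h:X\to[0,\infty)$ that is harmonic in $B(o,2r)$ satisfies
$$h(x)\le C_H\,h(y),\qquad x,y\in B(o,r).$$

**Theorem 1.** *Suppose the graph has bounded degree and $\Lambda^{-1}c_{xy}\le c'_{xy}\le\Lambda c_{xy}$ for all $x,y$. If EHI holds for $c$, then it holds for $c'$, with a constant depending only on $C_H$, $\Lambda$ and the degree bound.*

Bass [1, Theorem 2.9] proved this assuming transience, volume doubling, growth conditions on capacities and occupation times, and a covering condition. His hypotheses imply bounded degree. Indeed, with $\mu_x=\sum_yc_{xy}>0$, doubling at radius one gives $\sum_{y\sim x}\mu_y\le c_1\mu_x$ and $\mu_x\le c_1\mu_y$ for $y\sim x$, so all degrees are at most $c_1^2$. Thus Theorem 1 contains his stability theorem, as well as its variant without transience [1, Theorem 7.1(c)].

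**Previous proofs.** Bass passes to the cable system and derives a Poincaré inequality and a cut-off inequality. He then invokes the weighted Moser iteration of Barlow and Bass [3].

Barlow and Murugan [5] removed his large-scale regularity assumptions and also treated rough isometries. They prove that EHI implies metric doubling, construct a doubling measure adapted to capacities, change the metric quasisymmetrically, and apply the theory of Grigor'yan, Hu and Lau [9]. Barlow, Chen and Murugan [4] extended this to general strongly local Dirichlet spaces.

Parts of this route have recently been simplified. Eriksson-Bique [8] derives the cut-off Sobolev inequality from doubling, a Poincaré inequality and a capacity bound. Yang [12], following Elenius and Kinnunen [7], derives Poincaré inequalities from EHI by harmonic replacement. To my knowledge, all existing proofs of stability still reach EHI through a doubling measure, a cut-off Sobolev inequality and the Moser or De Giorgi method.

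**What is new.** The contribution is the proof, which needs none of these three ingredients. On a well-chosen sphere, a function is at most a constant plus a function of much smaller energy. The maximum principle disposes of the constant, and we repeat at half the radius. This is recursion (9) below, and two-sided Green function bounds follow quickly from it.

Sections 2–5 contain the entire proof of Theorem 1. Section 6, which is not needed for stability, deduces Bass's characterization of EHI [1, Theorem 2.8]. At bounded radii that characterization requires a condition that is implicit in [1], and we make it explicit. We do not treat metric measure spaces or rough isometries.

**Borrowed ideas.**

- Lemma 5 is essentially Barlow's [2, Theorem 2]; we give a shorter proof.
- The energy bound for $\log u$ is Moser's, and the passage from Green function bounds to EHI is classical (see [10]).
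- Choosing a sphere of small energy is the Courant–Lebesgue device. For good spheres and for shrinking balls in local boundedness proofs, see [6] and [11] respectively.
- Condition (I) below is a relative of the blending lemma of [8]. In Section 6 we first prove the cut-off inequality for compactly supported functions, an idea that [8] credits to Murugan and Anttila.

## 2. Elementary facts about networks

We may assume that the edges of positive conductance connect $X$. This follows from EHI, because the indicator of a component is harmonic.

Write
$$\mathcal E(f,g)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))(g(x)-g(y)),\qquad \mathcal E(f)=\mathcal E(f,f).$$
Let $\mathcal E_U(f)$ be the part of $\mathcal E(f)$ coming from edges with at least one endpoint in $U$. Let $\mathcal F_U$ be the space of functions vanishing outside $U$. For finitely supported $g$ we have $\mathcal E(f,g)=-\sum g\,Lf$. In this section $U$ and $D$ are finite sets.

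**Harmonic replacement.** Let $H_Uf$ be the function that is harmonic in $U$ and equals $f$ outside $U$. By the maximum principle, its values in $U$ are averages of the values of $f$ on the outer boundary of $U$, and $f\ge H_Uf$ if $f$ is superharmonic in $U$. The function $g=f-H_Uf\in\mathcal F_U$ satisfies $\mathcal E(g)=\mathcal E(f,g)$, so Cauchy–Schwarz gives
$$\mathcal E(f-H_Uf)\le\mathcal E_U(f).\tag{1}$$

**Green function.** The Green function $G^x=G_D(x,\cdot)\in\mathcal F_D$ is defined by $\mathcal E(G^x,f)=f(x)$ for $f\in\mathcal F_D$. It is symmetric, nonnegative, superharmonic in $D$ and harmonic in $D\setminus\{x\}$. For $x\in U\subset D$, the map $H_U$ is an orthogonal projection of $(\mathcal F_D,\mathcal E)$. Hence, for $f\in\mathcal F_D$,
$$H_Uf(x)=\mathcal E(f,H_UG^x),\qquad \mathcal E(H_UG^x)=H_UG^x(x)\le\max_{z\notin U}G^x(z).\tag{2}$$

**Balayage.** Let $W=\{d(o,\cdot)\le k\}\subset D$ with $k$ an integer, and let $h\ge0$ be harmonic in $D$. The function $v=H_{D\setminus W}(h1_W)$ satisfies $v\le h$, with equality on $W$. So $\nu=-Lv|_D$ is nonnegative and supported on the sphere $\{d(o,\cdot)=k\}$, and
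$$h(x)=\sum_zG_D(x,z)\nu(z),\qquad x\in W.\tag{3}$$
For $h=1$, we call $v$ and $\nu$ the *equilibrium potential* and *equilibrium measure* of $W$. Then $\sum\nu=\mathcal E(v)=\operatorname{cap}_D(W)$, the least energy of a function in $\mathcal F_D$ that is at least $1$ on $W$.

**Picone's identity.** For $u>0$ and finitely supported $\phi$, expanding $\mathcal E(\phi)-\mathcal E(u,\phi^2/u)$ edge by edge gives
$$\mathcal E(\phi)=\sum_x\frac{-Lu(x)}{u(x)}\phi(x)^2+\sum_{\{x,y\}}c_{xy}u(x)u(y)\Big(\frac{\phi(x)}{u(x)}-\frac{\phi(y)}{u(y)}\Big)^2.\tag{4}$$
Suppose $u$ is superharmonic in $D$, and let $\phi$ be the equilibrium potential of $W$. Since $(a-b)^2/(ab)\ge(\log a-\log b)^2$, we obtain
$$\mathcal E_{B(o,k)}(\log u)\le\operatorname{cap}_D(W).\tag{5}$$

**Sets of bounded size.** Let $c'$ be as in Theorem 1, with harmonic replacement $H'_U$. There is $C=C(\Lambda,|U|)$ such that
$$C^{-1}H_Uf\le H'_Uf\le C\,H_Uf\qquad\text{for all }f\ge0.\tag{6}$$
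To see this at $x\in U$, eliminate the vertices $v\in U\setminus\{x\}$ from the equations one at a time. Each elimination replaces $c_{yz}$, for $y\neq z$, by $c_{yz}+c_{yv}c_{vz}/\sum_wc_{vw}$. It therefore replaces $\Lambda$ by at most $\Lambda^3$. In terms of the final conductances, $H_Uf(x)=\sum_zc_{xz}f(z)/\sum_zc_{xz}$, and (6) follows.

## 3. A stable condition

Given an integer $\lambda\ge12$, a vertex $o$ and a positive integer $R$, put
$$B_k=\{d(o,\cdot)\le kR\},\qquad S_k=\{d(o,\cdot)=kR\},\qquad D=B(o,3\lambda R),$$
$$G=G_D,\qquad \kappa=\operatorname{cap}_D(B_\lambda),\qquad \|f\|^2=\mathcal E(f)/\kappa.$$
For a set $T$, write $B(T,s)=\bigcup_{y\in T}B(y,s)$.

We say that $c$ has the *splitting property* if there are constants $K\ge1$, $\alpha\ge0$ and integers $\lambda\ge12$, $n\ge1$ such that the following hold for all $o$ and all $R\ge n$.

**(I)** For every $f:X\to\mathbb R$ there are $m\in\mathbb R$ and $F\in\mathcal F_D$ with
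$$|f-m|\le F\ \text{ on }B_5,\qquad \mathcal E(F)\le K\,\mathcal E_{B(o,\lambda R)}(f).$$

**(II)** For every $f\in\mathcal F_D$, $T\subset B_6$ and integer $s\in[n,R]$ there is $g\in\mathcal F_D$ with
$$f\le g+K(R/s)^\alpha\|f\|\ \text{ on }T,\qquad \mathcal E(g)\le K\,\mathcal E_{B(T,s)}(f).$$

**(III)** For every $f\in\mathcal F_D$ and $x\in B_5$, we have $H_{B(x,n)}f(x)\le KR^\alpha\|f\|$.

**Proposition 2.** *EHI implies the splitting property, with $\lambda=12$, $n=8$, and $K,\alpha$ depending only on $C_H$.*

**Proposition 3.** *The splitting property implies EHI for all radii $r\ge r_0$. Both $r_0$ and the Harnack constant depend only on $K,\alpha,\lambda,n$.*

**Proof of Theorem 1.** By Proposition 2, $c$ has the splitting property. Conditions (I) and (II) involve the conductances only through energies, so they pass to $c'$. Condition (III) passes to $c'$ by (6), applied to $|f|$. Proposition 3 now gives EHI for $c'$ when $r\ge r_0$.

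If $r<r_0$, then $U=B(o,2r)$ has bounded size. Let $h\ge0$ be $c'$-harmonic in $U$. By (6), $h=H'_Uh$ is comparable to $H_Uh$, to which EHI for $c$ applies. ∎

## 4. Proof of Proposition 2

Assume EHI throughout this section.

**Lemma 4.** *Let $r\ge1$ and $U=B(x,2r)$. For every $f:X\to\mathbb R$ there are $m\in\mathbb R$ and $F\in\mathcal F_U$ such that $|f-m|\le F$ on $B(x,r)$ and $\mathcal E(F)\le4C_H^4\,\mathcal E_U(f)$.*

*Proof.* Take $m=H_Uf(x)$. Subtracting it from $f$, we may assume $m=0$. The nonnegative functions $p=H_U(f^+)$ and $q=H_U(f^-)$ then agree at $x$. By EHI, $p\le C_H^2q$ and $q\le C_H^2p$ on $B(x,r)$. Put
$$F=C_H^2\big(|f^+-p|+|f^--q|\big).$$
At a vertex of $B(x,r)$ where $f\ge0$ we have $q=|f^--q|$, and so
$$|f|\le|f^+-p|+p\le|f^+-p|+C_H^2q\le F.$$
The case $f\le0$ is symmetric. The energy bound follows from (1) and $\mathcal E_U(f^\pm)\le\mathcal E_U(f)$. ∎

**Lemma 5.** *Let $s\ge8$ be an integer and let $D\supset B(y,20s)$ be finite. With $C_1=C_H^{145}$,*
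$$\max_{d(y,z)\ge s}G_D(y,z)\le C_1\min_{d(y,w)\le18s}G_D(y,w).$$

*Proof.* By the maximum principle we may assume $d(y,z)=s$ and $d(y,w)=18s$. Label $\{y,z\}=\{p,q\}$ so that $d(p,w)\le d(q,w)$, and take a geodesic from $p$ to $w$. Its length is at most $18s$. Its vertex $v$ at distance $t$ from $p$ satisfies
$$d(v,q)\ge\max\big(s-t,\ d(q,w)-d(v,w)\big)\ge\max(s-t,t)\ge s/2.$$
So $G^q$ is harmonic in $B(v,s/2)$. Each application of EHI with radius $s/4$ lets us advance at least $s/8$ along the geodesic. Hence $G_D(q,p)\le C_H^{144}G_D(q,w)$. Finally, $G^w$ is harmonic in $B(y,4s)$, so $G_D(w,q)\le C_HG_D(w,y)$. ∎

Now use the notation of Section 3 with $\lambda=12$ and $n=8$. Lemma 4 with $x=o$ and $r=6R$ gives (I).

Fix $y\in B_6$ and let $M(s)=\max_{d(y,z)\ge s}G(y,z)$, a nonincreasing function of $s$. By (3) with $h=1$, we have $\kappa\min_{B_{12}}G^y\le1$. Lemma 5 therefore gives
$$M(R)\le C_1/\kappa,\qquad M(s)\le C_1M(2s)\quad(8\le s\le R).$$
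Define $\alpha$ by $4^\alpha=C_1$. Then
$$M(s)\le C_1^2(R/s)^{2\alpha}/\kappa\qquad(8\le s\le R).\tag{7}$$
By (2), (7) and Cauchy–Schwarz, if $B(y,s)\subset U\subset D$ and $f\in\mathcal F_D$, then
$$|H_Uf(y)|\le C_1(R/s)^\alpha\|f\|.\tag{8}$$
Taking $s=8$ gives (III). For (II), take $U=B(T,s)$ and $g=f-H_Uf$, and use (8) and (1). ∎

## 5. Proof of Proposition 3

Put $N=\lceil4^{\alpha+1}K\rceil$ and $A=2K(8Nn)^\alpha$. Fix $o$ and $R\ge2Nn$. Multiplying all conductances by a constant changes neither the harmonic functions nor (I)–(III), so we may assume $\kappa=1$.

### Step 1. If $x\in B_5$ and $f\in\mathcal F_D$, then $H_{B(x,R)}f(x)\le A\|f\|$.

For integers $r\in[n,R]$ let
$$a(r)=\max\{f(x):\ f\in\mathcal F_D,\ \|f\|\le1,\ f\text{ harmonic in }B(x,r)\}.$$
The function $a$ is nonincreasing, and $a(n)\le KR^\alpha$ by (III). Harmonic replacement does not increase the norm, so $H_{B(x,r)}f(x)\le a(r)\|f\|$ for all $f\in\mathcal F_D$. We claim that for integers $s\ge n$ with $4Ns\le R$,
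$$a(4Ns)\le K(R/s)^\alpha+2^{-\alpha-1}a(2Ns).\tag{9}$$

Let $f$ attain $a(4Ns)$. Consider the $N$ spheres about $x$ with radii $2Ns+(2j-1)s$, for $1\le j\le N$. No edge meets the open $s$-neighbourhoods of two of them. So one of these spheres $T$, of radius $t$ say, satisfies $\mathcal E_{B(T,s)}(f)\le1/N$.

By (II), there is $g\in\mathcal F_D$ with $f\le g+K(R/s)^\alpha$ on $T$ and $\|g\|\le\sqrt{K/N}\le2^{-\alpha-1}$. Since $f$ is harmonic in $B(x,t)$, the maximum principle gives
$$f(x)\le K(R/s)^\alpha+H_{B(x,t)}g(x)\le K(R/s)^\alpha+2^{-\alpha-1}a(t).$$
As $t\ge2Ns$, this proves (9).

In terms of $b(s)=(s/R)^\alpha a(2Ns)$, we have shown
$$b(n)\le Kn^\alpha,\qquad b(2s)\le2^\alpha K+\tfrac12b(s).$$
Hence $b(s)\le2K(2n)^\alpha$ for $s=n,2n,4n,\dots$, as long as $2Ns\le R$. The last such $s$ satisfies $R<4Ns$, so $a(R)\le a(2Ns)\le(4N)^\alpha b(s)\le A$.

### Step 2. If $x,z\in B_5$ and $d(x,z)\ge2R$, then $G(x,z)\le A^2$.

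Let $v=H_{B(z,R)}G^z$. By (2) and Step 1, $\|v\|^2=v(z)\le A\|v\|$, so $\|v\|\le A$. On $\{d(x,\cdot)\le R\}$ we have $v=G^z$, so $v$ is also harmonic in $B(x,R)$. Step 1 now gives $G(z,x)=v(x)\le A^2$.

### Step 3. If $x\in B_1$ and $z\in S_3$, then $G(x,z)\ge\exp\big(-(A+A^2)\sqrt K\big)$.

Let $u=G^z+\varepsilon$ with $\varepsilon>0$. By (5), $\mathcal E_{B(o,\lambda R)}(\log u)\le1$. So (I) gives $m$ and $F\in\mathcal F_D$ with
$$|\log u-m|\le F\ \text{ on }B_5,\qquad\|F\|\le\sqrt K.$$
By concavity of the logarithm, $\log u$ is superharmonic in $D$. Hence, by Step 1,
$$\log u(x)\ge H_{B(x,R)}(\log u)(x)\ge m-H_{B(x,R)}F(x)\ge m-A\sqrt K.\tag{10}$$

To bound $m$ from below, let $e$ and $\nu$ be the equilibrium potential and measure of $B_5$. Then $\sum\nu=\mathcal E(e)\le\kappa=1$, and $\sum F\nu=\mathcal E(F,e)\le\sqrt K$.

By (3), $\sigma(w)=G(z,w)\nu(w)$ is a probability measure on $S_5$. It satisfies $\sigma/u\le\nu$, and $\sigma\le A^2\nu$ by Step 2. Using $\log u\ge1-1/u$, we get
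$$0\le1-\sum\nu\le\sum\sigma\log u\le m+\sum\sigma F\le m+A^2\sqrt K.$$
Combine this with (10) and let $\varepsilon\to0$.

### Step 4. The Harnack inequality.

Let $h\ge0$ be harmonic in $D$. By (3) with $W=B_3$, the restriction of $h$ to $B_1$ is a nonnegative combination of the functions $G^z$, $z\in S_3$. Steps 2 and 3 give
$$\max_{B_1}h\le C_2\min_{B_1}h,\qquad C_2=A^2\exp\big((A+A^2)\sqrt K\big).\tag{11}$$

Finally, let $r\ge r_0:=6\lambda Nn$, and let $h\ge0$ be harmonic in $B(x_0,2r)$. With $R=\lfloor r/(3\lambda)\rfloor$, inequality (11) applies at every centre $o\in B(x_0,r)$. Any vertex of $B(x_0,r)$ is reached from $x_0$ along a geodesic in at most $6\lambda$ steps of length at most $R$. So EHI holds at radius $r$ with constant $C_2^{12\lambda}$. ∎

This completes the proof of Theorem 1.

## 6. Bass's characterization

Let $\mu_x=\sum_yc_{xy}>0$ and define
$$V(x,r)=\mu(B(x,r)),\qquad \operatorname{Cap}(x,r)=\inf_{D}\operatorname{cap}_D(B(x,r)),\qquad E(x,r)=\frac{V(x,r)}{\operatorname{Cap}(x,r)},$$
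where $D$ ranges over finite sets containing the ball. This is Bass's capacity, because $\mathcal E(f)\le2\sum f^2\mu$ and finitely supported functions are dense in $L^2(\mu)$.

As in [1], assume transience, so that $\operatorname{Cap}>0$. Assume also that for some $c_1$ and $\rho<1$, and all $x$ and $r\ge1$,
$$V(x,2r)\le c_1V(x,r),\quad \operatorname{Cap}(x,r)\le\rho\operatorname{Cap}(x,2r),\quad E(x,r)\le\rho E(x,2r).\tag{R}$$
Then $\operatorname{Cap}(x,2r)\le c_1\operatorname{Cap}(x,r)$. So $V$, $\operatorname{Cap}$ and $E$ change by bounded factors when $r$ changes by a bounded factor or $x$ moves by $O(r)$.

The symbols $\lesssim$ and $\asymp$ hide constants independent of vertices, radii and functions. Let $\mathcal E^\circ_U$ be the energy of the edges with *both* endpoints in $U$, and put $\Gamma\varphi(x)=\sum_yc_{xy}(\varphi(x)-\varphi(y))^2$. Bass's two inequalities are as follows.

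**API.** There is $\tau>1$ such that for all $f$ and all $B=B(x,r)$ with $r\ge1$,
$$\sum_B(f-f_B)^2\mu\lesssim E(x,r)\,\mathcal E^\circ_{B(x,\tau r)}(f),$$
where $f_B$ is the $\mu$-average of $f$ on $B$.

**COI.** There is $\theta>0$ such that for all $x_0$ and $R\ge1$ there is a function $\varphi=\varphi_{x_0,R}$ with these properties:

- (i) $\varphi\ge1$ on $B(x_0,R/2)$ and $\varphi=0$ outside $B(x_0,R)$.
- (ii) $|\varphi(x)-\varphi(y)|\lesssim(d(x,y)/R)^\theta$ for all $x,y$.
- (iii) For all $f$, $z$ and $1\le s\le R$,
$$\sum_{B(z,s)}f^2\,\Gamma\varphi\lesssim(s/R)^{2\theta}\Big(\mathcal E^\circ_{B(z,2s)}(f)+E(z,s)^{-1}\sum_{B(z,2s)}f^2\mu\Big).$$

The weights are *controlled* if $c_{xy}\ge p_0\mu_x$ for some $p_0>0$ and all $x\sim y$.

**Theorem 6.** *Assume transience and (R).*

*(a) EHI implies API, and implies COI for all sufficiently large $R$.*

*(b) API, together with COI for all sufficiently large $R$, implies EHI for all sufficiently large $r$.*

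*(c) If the weights are controlled, then EHI holds if and only if API and COI hold, with no restriction on the radii.*

Part (c) is [1, Theorem 2.8]. Controlled weights are not listed among the hypotheses there, but the proof uses them: doubling on the cable system [1, Proposition 3.1], at the midpoint of an edge with radius $1/2$, gives $c_{xy}\gtrsim\mu_x$. The final remark explains why the condition cannot simply be omitted.

### Proof of (b)

API forces the network to be connected, as one sees by testing it on the indicator of a component. By Proposition 3 it suffices to verify the splitting property.

Suppose COI holds for $R\ge R_0\ge1$. For $r\ge R_0$, let $\varphi$ be $\varphi_{x,2r}$ truncated to $[0,1]$. The product rule and (iii) give
$$\mathcal E(\varphi f)\le2\sum_{B(x,2r)}f^2\Gamma\varphi+2\mathcal E_{B(x,2r)}(f)\lesssim\mathcal E_{B(x,4r)}(f)+E(x,r)^{-1}\sum_{B(x,4r)}f^2\mu.\tag{12}$$
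Apply this to $|f-m|$ with $m=f_{B(x,4r)}$, and use API. With $\ell=\lceil4\tau\rceil$, the function $F=\varphi|f-m|\in\mathcal F_{B(x,2r)}$ satisfies
$$|f-m|\le F\ \text{ on }B(x,r),\qquad\mathcal E(F)\lesssim\mathcal E_{B(x,\ell r)}(f).\tag{13}$$
Take $\lambda=6\ell$ and $n=\lceil\ell R_0\rceil$. Then (13) with $x=o$ and $r=6R$ gives (I).

Next, (12) with $f=1$, $x=o$ and $2r=3\lambda R$ gives $\kappa\lesssim\operatorname{Cap}(o,R)$. By doubling of $\operatorname{Cap}$, there is $\alpha$ such that $\kappa\lesssim(R/r)^{2\alpha}\operatorname{Cap}(y,r)$ for $y\in B_6$ and $1\le r\le R$. By the definition of capacity,
$$\min_{B(y,r)}|f|\lesssim(R/r)^\alpha\|f\|,\qquad f\in\mathcal F_D.\tag{14}$$
The case $r=1$ and the maximum principle give (III).

For (II), put $r=s/\ell$ and choose a maximal $r$-separated set $\{x_i\}\subset T$. The balls $B(x_i,r)$ cover $T$, and the balls $B(x_i,s)$ have bounded overlap by volume doubling. Take $m_i,F_i$ from (13) for $B(x_i,r)$, and put $g=\max_iF_i$. Then
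$$\mathcal E(g)\le\sum_i\mathcal E(F_i)\lesssim\mathcal E_{B(T,s)}(f),\qquad f\le g+\max_i|m_i|\ \text{ on }T.$$
Since $|m_i|\le|f|+F_i$ on $B(x_i,r)$, applying (14) to $|f|+F_i$ gives $|m_i|\lesssim(R/s)^\alpha\|f\|$. This proves (II). ∎

### Proof of (a)

**The Green function.** Now let $G=\lim_{D\uparrow X}G_D$. We claim that
$$G(y,z)\asymp1/\operatorname{Cap}(y,1+d(y,z)).\tag{15}$$
Suppose $s=d(y,z)\ge8$. By Lemma 5, for large $D$ the values of $G_D(y,\cdot)$ on the sphere of radius $s$ about $y$ are comparable. By (3), their integral against the equilibrium measure of $B(y,s+1)$ is $1$. Letting $D\uparrow X$ gives (15). If $s<8$, the maximum principle places $G(y,z)$ between $\min_{d(y,w)=8}G(y,w)$ and $G(y,y)=1/\operatorname{Cap}(y,1)$, and (15) follows again.

**API.** Let $u=\sum_{z\in B(x,r)}\mu_zG^z$. For $y\in B(x,r)$, summing (15) over dyadic shells about $y$ and using (R) gives
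$$u(y)\lesssim\sum_{1\le2^k\le4r}E(y,2^k)\lesssim E(x,r).$$
Since $u>0$ and $-Lu=\mu1_{B(x,r)}$, identity (4) yields
$$\sum_{B(x,r)}F^2\mu\lesssim E(x,r)\,\mathcal E(F)\qquad\text{for finitely supported }F.\tag{16}$$
Together with Lemma 4, this gives API with $\tau=3$.

**The cut-off function.** For $y\in X$ and $r\ge1$, let $t=\min_{B(y,r)}G^y$ and $\psi=\min(1,G^y/t)$. This function is positive, superharmonic, and equal to $1$ on $B(y,r)$. By (15) and capacity growth, $\psi\le1/2$ outside $B(y,Qr)$ for some constant $Q\ge1$.

If $v\notin B(y,r)$, then $G^y/t$ is harmonic and bounded by a constant in $B(v,r/2)$. EHI reduces the oscillation of a harmonic function by the factor $1-1/C_H$ on passing from $B(v,3s)$ to $B(v,s)$, for $s\ge1$. Hence, for some $\theta>0$,
$$|\psi(v)-\psi(w)|\lesssim(d(v,w)/r)^{2\theta}\qquad\text{for all }v,w.\tag{17}$$

Fix $z$ and $s\ge1$. By (17), the values of $\psi$ on $B(z,s+1)$ lie in an interval $[a,a+\omega]$ with $a>0$ and $\omega\asymp(s/r)^{2\theta}$. Let $\Phi$ be the concave function with $\Phi(0)=0$ whose derivative is $1$ on $[0,a]$, decreases linearly to $0$ on $[a,a+\omega]$, and vanishes afterwards. Then $u=\Phi\circ\psi$ is superharmonic and $0<u\le1$. On $B(z,s)$,
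$$Lu=\Phi'(\psi)L\psi-\frac{\Gamma\psi}{2\omega}\le-\frac{\Gamma\psi}{2\omega}.$$
So (4) gives $\sum_{B(z,s)}F^2\Gamma\psi\le2\omega\,\mathcal E(F)$ for finitely supported $F$.

Given $R\ge R_0:=2Q$, put $r=R/(2Q)$. Cover $B(x_0,R/2)$ by boundedly many balls $B(y_i,r)$ centred in it. Let $\psi_i$ be the corresponding functions, and set $\varphi=\sum_i(2\psi_i-1)^+$. Then (i) holds, and (ii) follows from (17) and the boundedness of $\varphi$. Moreover,
$$\sum_{B(z,s)}F^2\Gamma\varphi\lesssim(s/R)^{2\theta}\mathcal E(F),\qquad \sum_{B(z,s)}\Gamma\varphi\lesssim(s/R)^{2\theta}\operatorname{Cap}(z,s).\tag{18}$$
The first bound holds for finitely supported $F$. The second follows by minimizing over $F\ge1$ on $B(z,s)$.

**Property (iii).** Given $f$, take $m,F$ from Lemma 4 for $B=B(z,s)$. Since $|m|\le|f|+F$ on $B$, (16) gives
$$m^2V(z,s)\lesssim\sum_Bf^2\mu+E(z,s)\mathcal E(F).$$
Since also $|f|\le|m|+F$ on $B$, (18) gives
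$$\sum_Bf^2\Gamma\varphi\lesssim(s/R)^{2\theta}\Big(\mathcal E^\circ_{B(z,3s)}(f)+E(z,s)^{-1}\sum_Bf^2\mu\Big).$$
For $s\ge3$, apply this to boundedly many balls of radius $s/3$ that are centred in $B(z,s)$ and cover it. Summing gives (iii). For $s<3$, the second bound in (18) gives, for $x\in B(z,s)$,
$$\Gamma\varphi(x)\lesssim R^{-2\theta}\operatorname{Cap}(x,1)\asymp R^{-2\theta}\mu_x/E(z,s),$$
which again gives (iii). ∎

### Proof of (c)

Only bounded radii remain. If $h\ge0$ is harmonic at $x$ and $y\sim x$, then $h(x)\ge p_0h(y)$. This gives EHI at bounded radii.

For COI, the function $\varphi_{x,R_0}$ constructed above falls from at least $1$ to $0$ along a path of bounded length from $x$. Controlled weights and (18) therefore give
$$\mu_x\lesssim\sum_{B(x,R_0)}\Gamma\varphi_{x,R_0}\lesssim\operatorname{Cap}(x,R_0).$$
Hence $E(z,s)\lesssim1$ for $s\le R_0$. For $R<R_0$, the indicator $\varphi=1_{B(x_0,R)}$ has $\Gamma\varphi\le\mu$, and so satisfies (i)–(iii). ∎

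**Remark (not used above).** Start with a graph as in (c) that satisfies EHI, and a geodesic $x_0,\dots,x_4$. Add twins $x_0',\dots,x_3'$, let $\pi$ send each twin to its original and fix the old vertices, and join distinct $u,v$ when $d(\pi u,\pi v)\le1$. Put $x_4'=x_4$. Give $x_i'x_{i+1}'$ conductance $\varepsilon^{4-i}$ and all other new edges conductance $0$, as [1] permits.

As $\varepsilon\to0$, volumes and capacities of balls change by factors $1+O(\varepsilon)$, apart from the new singletons. For these, $\operatorname{Cap}(x_i',1)\to0$ and $E(x_i',1)\to1$, while the old $E(x_i,2)$ is at least $1/\rho$. So (R) persists for small $\varepsilon$.

API and COI also persist with larger constants, because each twin is joined to its original by a fixed path of positive conductances. For COI, use $\varphi\circ\pi$ when $R>1$ and an indicator when $R=1$. However, the indicator of the four twins is harmonic in $B(x_0,3)$, so EHI fails at $r=3/2$. Theorem 1 has no such restriction.
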